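# Choosing roots of polynomials smoothly, without splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Alekseevsky, Kriegl, Losik and Michor on smooth and differentiable roots of a curve of real-rooted polynomials. One substitution replaces their algorithm, and compactness gives the global differentiable choice. The same substitution also handles analytic roots and eigenvectors of hermitian matrices.

**Table of contents**

1. Introduction
2. The substitution
3. Choosing smooth roots locally
4. Choosing roots globally
5. Analytic coefficients
6. Choosing eigenvectors

## 1. Introduction

Suppose that, for every real $t$, the polynomial

$$P(t)(X)=X^n-a_1(t)X^{n-1}+\dots+(-1)^na_n(t),\qquad n\ge2,$$

has only real roots. We then call $P$ a *hyperbolic* curve. How regular can the roots be made as functions of $t$? The main result of Alekseevsky, Kriegl, Losik and Michor has two parts. For smooth coefficients the roots admit a smooth choice, unique up to a permutation, provided that different roots have no contact of infinite order [1, 4.2]. For $C^n$ coefficients they always admit a differentiable choice [1, 4.3]. We prove these statements in 4.1 and 4.3. The meaning of "contact" needs some care, which is explained in 4.2.

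The proof in [1] is a branching algorithm. It factors $P$ according to the distinct roots of $P(0)$, centres each factor, rescales it, and starts again. The shortest version known to us is that of Parusiński and Rainer [12, §2.2], written there for analytic coefficients. It uses the Tschirnhausen form, a bound for all coefficients in terms of $a_2$, the splitting lemma, and induction on the degree. The differentiable statement needs a further gluing argument, since crossings of roots may accumulate.

We use none of those four ingredients. Let $h$ be a small multiple of the square-free part of $P(0)$, and apply

$$X\longmapsto X+\frac{h(X)}t$$

to all roots at once. The result is again a hyperbolic curve of degree $n$, and every positive order of contact at $0$ has dropped by one. Applied once, this gives differentiability at a point. Applied repeatedly, it gives smoothness. For the global differentiable choice, compactness reduces the problem to finitely many points, so accumulating crossings never have to be examined.

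## 2. The substitution

**2.1. Preliminaries.** A *system of roots* on a set $S\subseteq\mathbb R$ is a map $x:S\to\mathbb R^n$ with $P(t)(X)=\prod_i(X-x_i(t))$ for $t\in S$. We write $\lambda$ for the system with $\lambda_1\le\dots\le\lambda_n$. To *relabel $x$ beyond $s$* means to apply one fixed permutation to the components of $x(t)$ for all $t>s$. A function is *flat* at $s$ if it is $o((t-s)^N)$ for every $N$. Flatness from one side is defined in the same way.

Besides the Arzelà–Ascoli theorem, the proof uses three textbook facts.

- (a) A symmetric polynomial in the roots is a polynomial in the coefficients.
- (b) If $f$ is $C^j$ near $0$ and $f(t)=O(t^j)$, then $f(t)/t^j$ extends continuously to $0$. The extension is smooth if $f$ is smooth. This is Taylor's formula with integral remainder.
- (c) Let $F(t,X)$ be smooth with $\partial_XF(0,c)\ne0$. A continuous function $u$ with $u(0)=c$ and $F(t,u(t))=0$ is smooth near $0$. This is the implicit function theorem for one equation.

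The first lemma is the usual continuity of roots, in the form we need.

**2.2. Lemma.** *Let $P$ be a continuous hyperbolic curve near $0$, and let $Z\subset\mathbb R^n$ be the finite set of orderings of the roots of $P(0)$. Then $\lambda$ is continuous. Given $\varepsilon>0$, the following holds for all sufficiently small $\delta>0$: every continuous system $x$ on $(0,\delta]$ has a limit $x(0+)\in Z$, and*

$$|x(t)-x(0+)|<\varepsilon\qquad(0<t\le\delta).$$

*The same is true to the left of $0$.*

*Proof.* The roots are bounded by $1+\max_j|a_j|$. If $t_\nu\to0$ and $z_\nu$ is an ordering of the roots of $P(t_\nu)$, then every accumulation point of $(z_\nu)$ lies in $Z$, by passing to the limit in the factorization. Only one point of $Z$ is increasingly ordered, so $\lambda$ is continuous at $0$, and likewise elsewhere.

It also follows that, for small $|t|$, all orderings of the roots of $P(t)$ lie in the open $\varepsilon$-balls about the points of $Z$. We may assume that these balls are disjoint. The connected set $x((0,\delta])$ then lies in one of them, and its centre is the only possible accumulation point of $x(t)$ as $t\downarrow0$. ∎

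**2.3. Substitution lemma.** *Let $P$ be a $C^n$ hyperbolic curve near $0$. Put*

$$h(X)=\kappa\prod_c(X-c),\qquad T_t(X)=X+\frac{h(X)}t\quad(t\neq0),$$

*where $c$ runs through the distinct roots of $P(0)$ and $\kappa>0$ is sufficiently small.*

1. *The polynomials $Q(t)(X)=\prod_i\bigl(X-T_t(\lambda_i(t))\bigr)$ extend to a continuous hyperbolic curve near $0$. It is smooth if $P$ is smooth.*
2. *Let $x$ be a continuous system of roots of $P$ on a punctured neighbourhood of $0$, and let $y_i(t)=T_t(x_i(t))$ be the corresponding system for $Q$. Then $x_i(0\pm)$ is the unique root of $P(0)$ nearest to $y_i(0\pm)$.*

*Proof.* The function $\sum_ih(\lambda_i(t))^2$ is $C^2$ by 2.1(a). It is nonnegative and vanishes at $0$, so it is $O(t^2)$. Hence, near $0$,

$$|h(\lambda_i(t))|\le C|t|\qquad(1\le i\le n),$$

with $C$ proportional to $\kappa$. Choose $\kappa$ so small that distinct roots of $P(0)$ are more than $2C$ apart.

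The $j$-th elementary symmetric function of the numbers $t\lambda_i(t)+h(\lambda_i(t))$ is a polynomial in $t,a_1(t),\dots,a_n(t)$, and it is $O(t^j)$. Divided by $t^j$, it is the $j$-th coefficient of $Q$, up to sign. So $Q$ extends as claimed, by 2.1(b). The roots of $Q(t)$ are real and bounded for small $t\ne0$. Passing to a convergent subsequence shows that those of $Q(0)$ are real too.

The limits in (2) exist by 2.2. The assertion follows from $|y_i-x_i|\le C$ and the choice of $\kappa$. ∎

**2.4. Two identities.** Let $H$ be the polynomial defined by $h(u)-h(v)=H(u,v)(u-v)$. At each root $c$ of $P(0)$ we have $H(c,c)=h'(c)\ne0$. For $x$ and $y$ as in 2.3,

$$t\,(y_i-y_j)=\bigl(t+H(x_i,x_j)\bigr)(x_i-x_j),\tag{1}$$

$$y_i-x_i=H(x_i,c)\,\frac{x_i-c}{t}.\tag{2}$$

**2.5. Remark.** If $P(0)=X^n$, the substitution is essentially the division of the roots by $t$. That step, and the use of a sum of squares to justify it, come from [1, 3.6–3.8]. Its effect on orders of contact is recorded by Rainer [13, §4]. What we add is that taking $h(\lambda_i)$ in place of $\lambda_i$ makes the estimate available before any factorization, while the summand $X$ in $T_t$ keeps different clusters of roots apart. There is a formal analogy with the enlargement of an order in a number field by elements $h(\theta)/p$, as in [3, §6.1].

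## 3. Choosing smooth roots locally

**3.1. Proposition.** *Let $P$ be a smooth hyperbolic curve near $0$, and let $x$ be a continuous system of roots on a punctured neighbourhood of $0$. Assume that for some integer $N\ge0$ the following holds.*

> $(S_N)$ *If a difference $x_i-x_j$ is $o(t^N)$ on one side of $0$, then it vanishes near $0$ on that side.*

*Then, after relabelling beyond $0$, the system $x$ extends smoothly to a neighbourhood of $0$.*

*Proof.* We use induction on $N$.

Let $N=0$. By 2.2 we can relabel so that $x$ extends continuously to $0$. If $c$ is a root of $P(0)$ of multiplicity $m$, then the $m$ components through $c$ coincide near $0$, by $(S_0)$. Their common value is therefore a root of $\partial_X^{m-1}P(t)$. Since $\partial_X^mP(0)(c)\neq0$, it is smooth by 2.1(c).

Let $N\ge1$, and take $Q$ and $y$ from 2.3. Suppose that $y_i-y_j=o(t^{N-1})$ on one side of $0$. On that side $y_i$ and $y_j$ have the same limit, so $x_i$ and $x_j$ have a common limit $c$, by 2.3(2). The factor $t+H(x_i,x_j)$ in 2.4(1) tends to $h'(c)\ne0$, which gives $x_i-x_j=o(t^N)$. Thus $x_i=x_j$, and hence $y_i=y_j$, near $0$ on that side. So $y$ satisfies $(S_{N-1})$.

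By induction we can relabel $y$ so that it extends smoothly. Relabel $x$ by the same permutation. By 2.3(2), each $x_i$ now extends continuously to $0$. It solves the smooth equation

$$h(X)+tX-t\,y_i(t)=0,$$

whose $X$-derivative at $(0,x_i(0))$ is $h'(x_i(0))\ne0$. So $x_i$ is smooth near $0$, by 2.1(c). ∎

## 4. Choosing roots globally

For $1\le r\le n$ put

$$\Delta_r=\sum_{\substack{I\subseteq\{1,\dots,n\}\\|I|=r}}\ \prod_{\substack{i,j\in I\\ i<j}}(\lambda_i-\lambda_j)^2 .$$

This is a polynomial in the coefficients of $P$, denoted $\tilde\Delta_r(P)$ in [1]. It is positive at $t$ exactly when $P(t)$ has at least $r$ distinct roots.

**4.1. Theorem.** *Let $P$ be a smooth hyperbolic curve on $\mathbb R$, and let $k$ be the largest index with $\Delta_k\not\equiv0$. The following conditions are equivalent.*

1. *Whenever a difference $\lambda_i-\lambda_j$ is flat from one side at a point, it vanishes near that point on that side.*
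2. *The function $\Delta_k$ is nowhere flat.*
3. *There is a smooth system of roots $x$ on $\mathbb R$ in which each difference $x_i-x_j$ is either identically zero or nowhere flat.*

*Under these conditions, any two smooth systems of roots differ by a constant permutation.*

*Proof.* (1) ⇒ (3). Fix $s\in\mathbb R$. There are only finitely many differences, so $\lambda$ satisfies $(S_N)$ at $s$ for large $N$. By 3.1, a relabelling beyond $s$ makes $\lambda$ smooth near $s$. In particular $\lambda$ itself is smooth on a punctured neighbourhood of $s$. Hence the set $E$ of points near which $\lambda$ is not smooth has no accumulation point.

Start with $\lambda$ on one component of $\mathbb R\setminus E$. Cross the points of $E$ one after another in both directions, taking on each new component a permutation of $\lambda$ that continues the previous one smoothly. This gives a smooth system $x$. On each side of each point it is locally a fixed permutation of $\lambda$. By (1), the closed set of points where $x_i-x_j$ is flat is therefore also open. So it is empty or all of $\mathbb R$.

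(3) ⇒ (2). Let $\xi_1,\dots,\xi_r$ be the distinct functions among the $x_i$. Then $\Delta_j\equiv0$ for $j>r$. Moreover $\Delta_r$ is a positive constant times $\prod_{l<m}(\xi_l-\xi_m)^2$, which is nowhere flat. Thus $r=k$, and (2) holds.

(2) ⇒ (1). No $P(t)$ has more than $k$ distinct roots, so each nonzero summand of $\Delta_k(t)$ involves all of them. Given $s$, there are thus constants $b,B>0$ and $M\ge0$ such that, for $t$ near $s$,

$$\lambda_i(t)\ne\lambda_j(t)\quad\Longrightarrow\quad b\,|t-s|^M\le\Delta_k(t)\le B\,(\lambda_i(t)-\lambda_j(t))^2 .$$

This implies (1).

*Uniqueness.* The set $D$ where two of the $\xi_l$ meet has no accumulation point, since their differences are nowhere flat. Let $z$ be another smooth system. By continuity, $z_i$ equals one of the $\xi_l$ on each component of $\mathbb R\setminus D$. The functions $\xi_l$ used on the two sides of a point of $D$ have the same Taylor series there, so they are identical by (3). Hence each $z_i$ is globally one of the $\xi_l$. Evaluating at a point outside $D$ shows that each $\xi_l$ occurs equally often in $z$ and in $x$. ∎

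**4.2. Remark and example.** Condition (2) is exactly the second hypothesis of [1, 4.2]. The first hypothesis there requires ordered roots with contact of infinite order to be identical. This implies our condition (1) if one-sided contact is counted.

One-sided contact has to be counted, since otherwise the conclusion is false. To see this we adapt an example attributed to Warner in [1, 2.4]. Put

$$g=e^{-1/t^2},\qquad f=g\sin^2(1/t)+g^2,\qquad P(t)(X)=(X^2-f(t))(X-t),$$

with $f(0)=g(0)=0$. Then $f$ is smooth and flat at $0$, and $0<f(t)<t^2$ for $t\ne0$. The ordered roots are $(t,-\sqrt f,\sqrt f)$ for $t<0$ and $(-\sqrt f,\sqrt f,t)$ for $t>0$. No difference of two of them is flat from both sides at any point. Yet every continuous system has a component equal to $\sqrt f$ for $t>0$. At $t=1/(m\pi)$ we have $(\sqrt f)''=g''+t^{-4}$, which is unbounded as $m\to\infty$. So there is no $C^2$ system.

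**4.3. Theorem.** *Every hyperbolic curve of degree $n$ on $\mathbb R$ with $C^n$ coefficients has a differentiable system of roots on $\mathbb R$.*

*Proof.* Let $\mathcal X$ be the set of all continuous systems of roots on $\mathbb R$, with the topology of locally uniform convergence. It is closed and pointwise bounded. By 2.2 it contains $\lambda$ and is equicontinuous at every point. So $\mathcal X$ is compact, by the Arzelà–Ascoli theorem. Let $\mathcal X_s\subseteq\mathcal X$ consist of the systems that are differentiable at $s$. We must show that $\bigcap_s\mathcal X_s\ne\emptyset$.

*One point.* Fix $s$, say $s=0$, and take $h$ and $Q$ from 2.3. Let $x\in\mathcal X$, let $y$ be its transform, and put $c=x_i(0)$. By 2.2 and 2.4(2),

$$\lim_{t\to0\pm}\frac{x_i(t)-c}{t}=\frac{y_i(0\pm)-c}{h'(c)} .$$

Thus $x\in\mathcal X_0$ if and only if $y(0-)=y(0+)$. This has two consequences.

(i) *Every $x\in\mathcal X$ can be moved into $\mathcal X_0$ by relabelling beyond $0$.* Both $y(0-)$ and $y(0+)$ are orderings of the roots of $Q(0)$, so some relabelling makes them equal. After the same relabelling, $x$ is still continuous at $0$, by 2.3(2).

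(ii) *The set $\mathcal X_0$ is closed.* Apply 2.2 to $Q$ with small $\varepsilon$. We get $\delta>0$, independent of $x$, such that $y(0\pm)$ is the unique ordering of the roots of $Q(0)$ nearest to $y(\pm\delta)$. So membership in $\mathcal X_0$ depends only on the pair $(x(-\delta),x(\delta))$. This pair depends continuously on $x$ and ranges over a finite set.

*All points.* Given $s_1<\dots<s_m$, start with $\lambda$ and apply (i) at $s_1,\dots,s_m$ in this order. Each step leaves the system unchanged near the earlier points. Hence $\mathcal X_{s_1}\cap\dots\cap\mathcal X_{s_m}\neq\emptyset$. By (ii) and compactness, $\bigcap_s\mathcal X_s\ne\emptyset$. ∎

**4.4. Remarks.** The passage from pointwise differentiability of an unordered tuple to a global differentiable choice is classical; see Kato [8, II, §5]. The gluing arguments for roots and for lifts in [9] and [10] proceed by induction and treat accumulation points of coincidences separately. Regular selections of multiple-valued functions are studied in [5], and the Arzelà–Ascoli theorem is used for absolutely continuous selections in [6, §1.1]. The observation that makes compactness work here is (ii): among systems of roots, differentiability at a given point is a closed condition.

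More than 4.3 is true, by deeper arguments which we do not reprove. The roots are locally Lipschitz by Bronshtein [2]. They can be chosen $C^1$ by Colombini, Orrù and Pernazza [4]; see also [11]. The contrary example [1, 2.5] was withdrawn in [9].

## 5. Analytic coefficients

**5.1. Theorem.** *A real analytic hyperbolic curve on $\mathbb R$ has a real analytic system of roots on $\mathbb R$, unique up to a constant permutation.*

*Proof.* Facts 2.1(b) and 2.1(c) hold with "real analytic" in place of "smooth". Hence so do 2.3, 3.1 and 4.1, with the same proofs. Condition 4.1(2) is automatic, because $\Delta_k$ is analytic and not identically zero. ∎

This is [1, 5.1]. The local statement goes back to Rellich [14], who derived it from Puiseux's theorem. A short formal version, which relies on the classification of the finite extensions of $\mathbb R((t))$, is given by Hanselka [7, Lemma 3.4].

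## 6. Choosing eigenvectors

The substitution can be applied to a matrix as well as to its eigenvalues. It then replaces the separate algorithm in [1, 7.6]. It resembles Kato's reduction process [8, II, §2], but needs no restriction to spectral subspaces.

**6.1. Theorem.** *Let $A$ be a smooth curve of hermitian matrices on $\mathbb R$ whose characteristic polynomial satisfies the conditions of 4.1. Then $A(t)$ has an orthonormal basis of eigenvectors depending smoothly on $t\in\mathbb R$.*

*Proof.* Let $\xi_1,\dots,\xi_k$ be the distinct smooth eigenvalue functions. Outside the discrete set where two of them meet, write $A=\sum_l\xi_l\Pi_l$ with orthogonal eigenprojections $\Pi_l$. We claim that the $\Pi_l$ extend smoothly over any given point, say $0$. If the values $\xi_l(0)$ are distinct, this follows from

$$\Pi_l=\prod_{m\ne l}\frac{A-\xi_m}{\xi_l-\xi_m}.$$

Otherwise take $h$ from 2.3 and replace $A$ by $A+h(A)/t$. This curve is hermitian, and it is smooth because $h(A(0))=0$. For small $t\ne0$ it equals $\sum_lT_t(\xi_l)\Pi_l$, and the functions $T_t(\xi_l)$ are smooth at $0$. By 2.3(2), eigenvalues that were distinct at $0$ remain so. By 2.4(1), the order of vanishing of each other difference $\xi_l-\xi_m$, $l\ne m$, drops by one. Finitely many repetitions lead to the first case, with the same projections. This proves the claim.

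We finish with Kato's transport equation [8, II, §4]. Put $K=\sum_l\Pi_l'\Pi_l$. Differentiating $\Pi_l\Pi_m=\delta_{lm}\Pi_l$ and using $\sum_l\Pi_l=I$ gives $K^*=-K$ and $[K,\Pi_l]=\Pi_l'$. So the solution of $U'=KU$, $U(0)=I$, is unitary, and $U^*\Pi_lU$ is constant. Choose an orthonormal basis in the range of each $\Pi_l(0)$ and apply $U(t)$. ∎
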